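\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\SC}{\mathrm{sc}}

\title{Exponentially stronger bounds for locally recoverable codes
from truncated moments and binary packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove upper bounds on the size of $q$-ary $(r,\delta)$-locally recoverable
codes that require neither linearity nor disjoint recovery sets. First, we add
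fewer than $n$ inequalities to Delsarte's linear program (LP). At every relative
distance $0<\Delta<1-1/q$, they lower the rate bound of each Delsarte polynomial
with one sign change by an explicit $\gamma(\Delta)>0$. When a local MDS code
exists, $\gamma$ is exactly what locality costs in the Gilbert--Varshamov bound.
For binary codes we obtain the rate bound $\mathcal J(\Delta)-\gamma(\Delta)$,
where $\mathcal J$ is the exact exponent of Delsarte's LP; the convex-hull LP of
Li, Wei, and Xiong is shown to have exponent $\mathcal J$ itself. Second, a
finite-length reduction to binary codes shows that for all $q,r,\delta$ the
optimal rate is $\rho-\Theta(\Delta\log(1/\Delta))$ as $\Delta\to0$, where $\rho$
is the best rate of a local code. We prove that the shortening bound and the
three-block LP of Kang and Xiong give no better than $\rho-O(\Delta)$.
\end{abstract}

\section{Introduction}
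In an $(r,\delta)$-locally recoverable code (LRC), each coordinate belongs to a
set of at most $r+\delta-1$ coordinates on which the code has distance at least
$\delta$. The notion comes from distributed storage, where it allows
$\delta-1$ failed nodes to be repaired from a few others~\cite{GHSY,PKLK}. Over a
fixed alphabet, the largest size of an LRC of length $n$ and distance $d$ is not
known, even in the exponent.

The standard alphabet-dependent baseline is the shortening bound of Cadambe and
Mazumdar~\cite{CM}; see~\cite{ABHMT,Grezet,LWX} for general $\delta$. Stronger
asymptotic bounds are known when $\delta=2$ and recovery is linear. Agarwal et
al.~\cite{ABHMT} used coset graphs, following Iceland and
Samorodnitsky~\cite{IS}. Wang, Zhang, and Lin~\cite{WZL} and Roth~\cite{Roth} used
sphere packing, with the best results for disjoint recovery sets. Alrabiah and
Guruswami~\cite{AG} used quantum decoding for binary linear codes with parity
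checks of weight three.

Delsarte's linear program (LP)~\cite{Del} was adapted to disjoint recovery sets
in~\cite{ABHMT} and to linear LRCs in~\cite{GJR}. Li, Wei, and Xiong~\cite{LWX}
removed both restrictions with their convex-hull LP. Kang and Xiong~\cite{KX}
then gave a three-block LP that dominates it and is, to our knowledge, the
strongest LP available for general LRCs. For codes without locality, the MRRW
bounds~\cite{MRRW} have recently been improved~\cite{OAI,AG}, and
Salmon~\cite{Sal} has determined the exact exponent $\mathcal J(\Delta)$ of the
binary Delsarte LP at relative distance $\Delta$.

Two gaps remain for general LRCs. First, at large $\Delta$ shortening gains
nothing, and the LPs of~\cite{LWX,KX} were evaluated only at short lengths.
Second, at small $\Delta$ shortening loses only $O(\Delta)$ in rate, whereas the
Gilbert--Varshamov (GV) bound loses an amount of order $\Delta\log(1/\Delta)$.

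\smallskip
\noindent\textbf{Our contribution.}
We address both gaps for arbitrary codes and arbitrary recovery sets. Let
$R(\Delta)$ be the optimal asymptotic rate of an LRC. A family of truncated
moment inequalities gives, for binary codes,
\[
R(\Delta)\le \mathcal J(\Delta)-\gamma(\Delta),\qquad 0<\Delta<\tfrac12,
\]
with an explicit $\gamma(\Delta)>0$ (Theorem~\ref{thm:rate}). This is
exponentially stronger than the convex-hull LP at every $\Delta$, and its
shortened form is exponentially stronger than the shortening bound with Delsarte
estimates. For $\delta=2$ the GV bound reads
$R(\Delta)\ge1-H_2(\Delta)-\gamma(\Delta)$, with the same $\gamma$. For $q>2$ we
obtain the same gain over every Delsarte polynomial with one sign change.

Next, let $\rho$ be the best rate of a local code. A finite-length reduction to
binary codes (Theorem~\ref{thm:binary}) gives, for all $q,r,\delta$,
\[
\rho-\frac{\Delta}{\delta}\log_q\frac1\Delta-O(\Delta)\le R(\Delta)\le
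\rho-\frac{\Delta}{2\delta}\log_q\frac1\Delta+O(\Delta).
\]
We prove that the three-block LP misses the logarithmic term, so for small
$\Delta$ our bound is exponentially stronger than that LP as well. We do not
claim to supersede the bounds of~\cite{Roth,AG} on the linear subclasses for
which they were designed.

Section~\ref{sec:prel} collects notation and background.
Section~\ref{sec:moments} proves the truncated moment inequalities, and
Section~\ref{sec:lp} derives the LP bound and its exponent.
Section~\ref{sec:binary} gives the reduction to binary codes.
Section~\ref{sec:comparison} compares the results with earlier bounds, and
Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prel}
Fix a prime power $q$ and integers $r\ge1$, $\delta\ge2$. Implied constants may
depend on them. Put
\[
N\triangleq r+\delta-1,\qquad \Delta_q\triangleq1-1/q .
\]
We write $\pi_S$ for projection onto $S\subseteq[n]$, $H_q$ for the $q$-ary
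entropy function, and $D(x\|y)=x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y}$. As usual,
$A_q(n,d)$ is the largest size of a code of length $n$ and distance at least $d$;
it equals $1$ if $n<d$.

\subsection{LRCs and baseline bounds}
\begin{definition}
A code $C\subseteq\F_q^n$ is an \emph{$(r,\delta)$-LRC} if each $i\in[n]$ lies in
a \emph{recovery set} $T_i$, with $|T_i|\le N$, such that distinct words of
$\pi_{T_i}(C)$ are at distance at least $\delta$.
\end{definition}

Unlike~\cite{LWX,KX}, we allow $\pi_{T_i}(C)$ to be a single word. This only
enlarges the class, and it makes the class closed under taking subcodes and under
adding or deleting constant coordinates. Let $M(n,d)$ be the largest size of an
LRC of length $n$ and distance at least $d$, and put
\[
R(\Delta)\triangleq\limsup_{n\to\infty}\frac1n\log_qM(n,\lceil\Delta n\rceil),
\qquad
\rho\triangleq\max_{1\le t\le N}\frac1t\log_qA_q(t,\delta).
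\]
The repetition code and the Singleton bound give $1/\delta\le\rho\le r/N$. The
next lemma is the argument of~\cite{CM,ABHMT}.

\begin{lemma}\label{lem:short}
If $J$ is a union of recovery sets of $C$, then $|\pi_J(C)|\le q^{\rho|J|}$.
Moreover, $M(n,d)\le q^{\rho(n-n'+N)}M(n',d)$ for $n'\le n$.
\end{lemma}
\begin{proof}
Add the recovery sets one at a time. Given the values on the earlier sets, the
possible values on the $t\le N$ new coordinates form a code of distance at least
$\delta$, so there are at most $q^{\rho t}$ of them. For the second claim, choose
$J$ with $n-n'\le|J|<n-n'+N$. Each fiber of $\pi_J$, punctured on $J$, is an LRC
of length at most $n'$.
\end{proof}

\subsection{Krawtchouk polynomials and MacWilliams transform}
Let $K_\omega(j)$ be the Krawtchouk polynomials of length $n$, and let
$k_\omega(j)=K_\omega(j)/K_\omega(0)$. We use the following standard
facts~\cite{Lev}. The zeros of $k_\omega$ are real and its leading coefficient has
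sign $(-1)^\omega$. We have $k_\omega(j)=k_j(\omega)$ for integers
$0\le j,\omega\le n$, and
\begin{equation}\label{eq:rec}
(q-1)(n-\omega)k_{\omega+1}(x)+(q-2)\omega k_\omega(x)+\omega k_{\omega-1}(x)
=\bigl((q-1)n-qx\bigr)k_\omega(x).
\end{equation}
The $k_\omega$ are orthogonal for the weights $w_j=\binom nj(q-1)^jq^{-n}$, with
$\sum_jw_jk_\omega(j)^2=1/K_\omega(0)$.

Let $C$ have size $M$ and distance distribution $(A_j)$, and let $\chi$ be a
nontrivial additive character of $\F_q$. Put
\[
F(v)\triangleq\Bigl|\frac1M\sum_{c\in C}\chi(v\cdot c)\Bigr|^2,\qquad
B_\omega\triangleq\frac1M\sum_jA_jK_\omega(j)=\sum_{\wt(v)=\omega}F(v).
\]

A \emph{Delsarte polynomial} for $(n,d)$ is $f=\sum_\omega f_\omega K_\omega$ with
$f_\omega\ge0$, $f_0>0$, and $f(j)\le0$ for the integers $d\le j\le n$. The optimum
$U_\Del(n,d)$ of Delsarte's LP is the infimum of $f(0)/f_0$. We say that $f$ has
\emph{one sign change} if, for some integer $1\le e\le d$, its values at
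$0,\dots,e-1$ are nonnegative and its values at $e,\dots,n$ are nonpositive. Let
$U_\SC(n,d)$ be the infimum of $f(0)/f_0$ over these $f$. Define the exponents
$R_\Del\le R_\SC$ from $U_\Del$ and $U_\SC$ in the same way as $R$ from $M$.

The polynomial of the first MRRW bound is a square divided by a linear factor, so
it has one sign change. Hence~\cite{MRRW,Lev}
\begin{equation}\label{eq:mrrw}
R_\SC(\Delta)\le H_q(\tau_\Delta),\qquad
\tau_\Delta\triangleq\sin^2\bigl(\alpha-\arcsin\sqrt\Delta\,\bigr),
\end{equation}
where $\alpha\in[\pi/4,\pi/2)$ is defined by $\sin^2\alpha=\Delta_q$.

\subsection{The cost of locality}
For $0\le\theta\le1$ define
\[
W(\theta)\triangleq\sum_{k=0}^N\binom Nk\theta^k(1-\theta)^{N-k}q^{\max(k-r,0)},
\qquad p(\theta)\triangleq\frac{\theta W'(\theta)}{NW(\theta)},
\qquad \kappa\triangleq\frac p{1-p}.
\]
If an $[N,r,\delta]$ MDS code exists, then $W$ is the weight enumerator of its
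dual. For $\delta=2$, $W=1+(q-1)\theta^N$. With $\xi=(1-\theta)/\theta$, put
\[
X_t\triangleq\sum_{e\le\delta-2}\binom{t-1}e\xi^eq^{\delta-2-e},\qquad
Y_t\triangleq\sum_{e\ge\delta-1}\binom{t-1}e\xi^e .
\]
Splitting off one of the $N$ trials gives
$W=\theta^{N-1}(X_N+Y_N+(q-1)\theta X_N)$ and $W'=N(q-1)\theta^{N-1}X_N$. Thus
\begin{equation}\label{eq:kappa}
\kappa(\theta)=\frac{(q-1)\theta}{1+Y_N/X_N}.
\end{equation}
Since $Y_N/X_N$ increases with $\xi$, the function $p$ is an increasing bijection
from $[0,1]$ to $[0,\Delta_q]$.

For $0<\Delta<\Delta_q$ define
\begin{equation}\label{eq:gamma}
\gamma(\Delta)\triangleq\frac1{\ln q}\min_{0\le\theta<1}
\Bigl\{\frac1N\ln W(\theta)+D\bigl(\Delta\,\big\|\,\Delta_q(1-\theta)\bigr)\Bigr\}.
\end{equation}
The first term vanishes only at $\theta=0$ and the second only at
$\theta=1-\Delta/\Delta_q$. So $\gamma$ is positive, and it is continuous.

Suppose that an $[N,r,\delta]$ MDS code exists, with weight enumerator $b(z)$. The
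GV bound for LRCs~\cite{TBF,BTV} is
\[
R(\Delta)\ge\frac rN-\min_{0<z\le1}\Bigl\{\frac1N\log_qb(z)-\Delta\log_qz\Bigr\}.
\]
The MacWilliams identity gives $b(z)=q^{r-N}(1+(q-1)z)^NW(\theta)$ with
$\theta=(1-z)/(1+(q-1)z)$. Substituting this turns the bound into
\begin{equation}\label{eq:gv}
R(\Delta)\ge1-H_q(\Delta)-\gamma(\Delta).
\end{equation}

\section{Truncated moment inequalities}\label{sec:moments}
The moment identities of~\cite{LWX} concern vectors supported inside one recovery
set. We prove an inequality that holds separately for every pattern outside it.

\begin{lemma}\label{lem:local}
Let $C$ be an LRC, $i\in[n]$, $T=T_i$, $u\in\F_q^{[n]\setminus T}$, and
$0<\theta\le1$. Then
\[
\sum_{v\in\F_q^T,\ v_i\ne0}\theta^{\wt(v)}F(v,u)\ \ge\
\kappa(\theta)\sum_{v\in\F_q^T,\ v_i=0}\theta^{\wt(v)}F(v,u).
\]
\end{lemma}
\begin{proof}
For $U\subseteq T$ put
\[
\Psi(U)\triangleq\sum_{\supp(v)\subseteq U}F(v,u)
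=\frac{q^{|U|}}{M^2}\sum_{\substack{c,c'\in C\\ \pi_U(c)=\pi_U(c')}}
\chi\bigl(u\cdot\pi_{[n]\setminus T}(c-c')\bigr).
\]
The first expression shows that $\Psi$ is nonnegative and nondecreasing. If
$|T\setminus U|\le\delta-1$, codewords that agree on $U$ agree on $T$, so the
second expression gives $\Psi(U)=q^{|U|-|T|}\Psi(T)$.

Put $t=|T|$ and $\Psi_*=q^{1-\delta}\Psi(T)$. Let $U$ contain each element of
$T\setminus\{i\}$ independently with probability $\theta$, and let $e=t-1-|U|$. If
$e\le\delta-2$, then $\Psi(U)=q^{\delta-2-e}\Psi_*$ and
$\Psi(U\cup\{i\})=q\Psi(U)$. If $e\ge\delta-1$, monotonicity gives
$\Psi(U)\le\Psi_*$. The two sums in the statement are therefore
\begin{align*}
\theta\,\E\bigl[\Psi(U\cup\{i\})-\Psi(U)\bigr]&\ge(q-1)\theta^tX_t\Psi_*,\\
\E\,\Psi(U)&\le\theta^{t-1}(X_t+Y_t)\Psi_* .
\end{align*}
The ratio $\binom{t-1}e/\binom{N-1}e$ is nonincreasing in $e$, so
$Y_t/X_t\le Y_N/X_N$. Now apply~\eqref{eq:kappa}.
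\end{proof}

\begin{theorem}\label{thm:moment}
For every LRC, every $0<\theta\le1$, and every integer $s\ge0$,
\begin{equation}\label{eq:trunc}
\sum_{\omega\le s+N}\omega\,\theta^\omega B_\omega\ \ge\
\kappa(\theta)\sum_{\omega\le s}(n-\omega)\,\theta^\omega B_\omega .
\end{equation}
\end{theorem}
\begin{proof}
Multiply Lemma~\ref{lem:local} by $\theta^{\wt(u)}$ and sum over $\wt(u)\le s$.
Every vector that occurs on the left has weight at most $s+N$. Every vector of
weight at most $s$ that vanishes at $i$ occurs on the right. Hence, with $v$ now
ranging over $\F_q^n$,
\[
\sum_{\wt(v)\le s+N,\ v_i\ne0}\theta^{\wt(v)}F(v)\ge
\kappa(\theta)\sum_{\wt(v)\le s,\ v_i=0}\theta^{\wt(v)}F(v).
\]
Summing over $i$ gives~\eqref{eq:trunc}.
\end{proof}

\section{The LP bound}\label{sec:lp}
\subsection{The linear program}
For each integer $s\ge0$ with $s+1\le\Delta_qn$, let $\theta_s=p^{-1}((s+1)/n)$.
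The \emph{truncated LP} maximizes $M=\sum_jA_j$ subject to
\[
A_0=1,\qquad A_j=0\ \ (0<j<d),\qquad A_j\ge0,\qquad B_\omega\ge0,
\]
and to~\eqref{eq:trunc} for the pairs $(s,\theta_s)$. After multiplication by $M$,
all constraints are linear in the $A_j$. Denote the optimum by
$U_{\mathrm{tr}}(n,d)$. Theorem~\ref{thm:moment} gives
\[
M(n,d)\le U_{\mathrm{tr}}(n,d).
\]
No new variables are involved. The constraints can thus be appended to the
convex-hull LP, giving a bound that is never weaker than that of~\cite{LWX} and
is at most $U_{\mathrm{tr}}$.

The new constraints force exponentially large values of $B_\omega$. For
$0<\tau<\Delta_q$ put
\begin{equation}\label{eq:beta}
\beta(\tau)\triangleq-\int_0^\tau\ln p^{-1}(x)\,dx
=\frac1N\ln W(\theta)-\tau\ln\theta,\qquad\theta=p^{-1}(\tau).
\end{equation}
The two expressions have the same derivative and tend to $0$ with $\tau$.

\begin{lemma}\label{lem:growth}
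Fix $0<\tau<\Delta_q$. Every feasible point of the truncated LP has
$B_\omega\ge e^{n\beta(\tau)-o(n)}$ for some $\omega=\tau n+O(\sqrt n)$, with error
terms independent of the point.
\end{lemma}
\begin{proof}
We have $\kappa(\theta_s)=(s+1)/(n-s-1)$, so
$\kappa(\theta_s)(n-\omega)-\omega\ge1$ for $\omega\le s$. Thus~\eqref{eq:trunc}
implies, for every $\omega'\le s$,
\[
\sum_{s<\omega\le s+N}\omega\,\theta_s^\omega B_\omega\ge\theta_s^{\omega'}B_{\omega'}.
\]
Hence some $\omega\in(s,s+N]$ has
$B_\omega\ge\theta_s^{\omega'-\omega}B_{\omega'}/(Nn)$.

Let $n$ be large, $L=\lfloor\sqrt n\rfloor$, and $m=\lfloor\tau n/L\rfloor$. Start
from $\omega_0=0$, where $B_0=1$, and apply this step with $s=kL$ and
$\omega'=\omega_{k-1}$ for $k=1,\dots,m$. We obtain $\omega_k\in(kL,kL+N]$ with
$\omega_k-\omega_{k-1}\ge L-N$. Therefore
\[
\ln B_{\omega_m}\ge-(L-N)\sum_{k=1}^m\ln p^{-1}\Bigl(\frac{kL+1}n\Bigr)-m\ln(Nn).
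\]
Since $-\ln p^{-1}$ is monotone and integrable, the right side is
$n\beta(\tau)-o(n)$.
\end{proof}

\subsection{The gain over a Delsarte polynomial}
Fix $0<\Delta<\Delta_q$. The limiting form of~\eqref{eq:rec} is
\begin{equation}\label{eq:quad}
(q-1)(1-s)y+(q-2)s+s/y=q-1-q\Delta .
\end{equation}
Solving for $s$ gives $s=\psi(y)$, where
\[
\psi(y)\triangleq\frac{y\,(q-1-q\Delta-(q-1)y)}{(1-y)(1+(q-1)y)}=-yE'(y),\qquad
E(y)\triangleq D\bigl(\Delta\,\big\|\,\Delta_q(1-y)\bigr).
\]
On $[0,1-\Delta/\Delta_q]$ the function $\psi$ vanishes at both ends, is positive
in between, and takes each value at most twice. At $s=\tau_\Delta$,
equation~\eqref{eq:quad} has the double root $\sqrt{s/((q-1)(1-s))}$. So $\psi$
rises to the maximum $\tau_\Delta$ and then falls. For $0\le s\le\tau_\Delta$ let
$y(s)$ be the larger root of~\eqref{eq:quad}. It is decreasing in $s$, and it
increases strictly when $\Delta$ decreases. Put
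\begin{equation}\label{eq:I}
I_\Delta(\tau)\triangleq\int_0^\tau\ln y(s)\,ds=\tau\ln y(\tau)+E(y(\tau)).
\end{equation}
Again the two expressions have the same derivative and vanish at $0$.

\begin{lemma}\label{lem:kraw}
Let $d/n\to\Delta$ and $\omega/n\to\tau\in(0,\tau_\Delta)$, with $\omega$ odd. Then
$k_\omega(d)\ge e^{nI_\Delta(\tau)-o(n)}$. For large $n$, the polynomial
$k_\omega$ is decreasing on $[0,d]$, and $k_\omega(j)\le k_\omega(d)$ for all
integers $d\le j\le n$.
\end{lemma}
\begin{proof}
Define $y$ with $d/n$ in place of $\Delta$. Then $k_1(d)=y(0)$. Suppose that
$k_l(d)/k_{l-1}(d)\ge y((l-1)/n)$, which is at least $y(l/n)$.
Comparing~\eqref{eq:rec} with~\eqref{eq:quad} gives
$k_{l+1}(d)/k_l(d)\ge y(l/n)$. Multiplying over $l<\omega$ proves the first claim.

Write $\tau=\sin^2\varphi$ with $0<\varphi<\alpha$, and put
\[
x_-=\sin^2(\alpha-\varphi),\qquad x_+=\sin^2(\alpha+\varphi'),\qquad
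\varphi'=\min\{\varphi,\pi/2-\alpha\}.
\]
Then $\Delta<x_-$. As $x$ runs over the zeros of $k_\omega$, the numbers
$(q-1)n-qx$ are the eigenvalues of the symmetric tridiagonal matrix of order
$\omega$ with diagonal entries $(q-2)l$ and off-diagonal entries
$\sqrt{(q-1)l(n-l+1)}$. By Gershgorin's theorem the zeros lie in
$[nx_--o(n),\,nx_++o(n)]$. The polynomial $k_\omega$ decreases up to its first
zero and, $\omega$ being odd, is negative beyond its last. It remains to treat
integers $j$ between these two zeros.

By orthogonality $k_\omega(j)^2\le1/(w_jK_\omega(0))$, that is,
\begin{equation}\label{eq:env}
\frac1n\ln|k_\omega(j)|\le\frac12\bigl(D(j/n\,\|\,\Delta_q)-H_q(\tau)\ln q\bigr)+o(1).
\end{equation}
We claim that $D(x\|\Delta_q)$ is largest on $[x_-,x_+]$ at $x_-$. For
$0\le s<\varphi'$,
\[
\frac d{ds}D\bigl(\sin^2(\alpha\pm s)\,\big\|\,\Delta_q\bigr)
=4\int_0^s\frac{\sin(2\alpha\pm2s)}{\sin(2\alpha\pm2v)}\,dv .
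\]
The integrand is at least as large with the minus sign, because
\[
\sin(2\alpha-2s)\sin(2\alpha+2v)-\sin(2\alpha+2s)\sin(2\alpha-2v)
=-\sin4\alpha\,\sin(2s-2v)\ge0 .
\]
So $D(x_+\|\Delta_q)\le D(\sin^2(\alpha-\varphi')\|\Delta_q)\le D(x_-\|\Delta_q)$,
and the claim follows by convexity.

Finally, evaluate~\eqref{eq:I} with $x_-$ in place of $\Delta$. Then
$y(\tau)=\tan\varphi/\tan\alpha$ and
\[
\Delta_q(1-y(\tau))=\frac{\sin\alpha\sin(\alpha-\varphi)}{\cos\varphi},\qquad
1-\Delta_q(1-y(\tau))=\frac{\cos\alpha\cos(\alpha-\varphi)}{\cos\varphi}.
\]
This gives
$I_{x_-}(\tau)=\frac12\bigl(D(x_-\|\Delta_q)-H_q(\tau)\ln q\bigr)$.
Since $I_\Delta(\tau)>I_{x_-}(\tau)$, inequality~\eqref{eq:env} shows that
$|k_\omega(j)|$ is exponentially smaller than $k_\omega(d)$.
\end{proof}

\begin{theorem}\label{thm:gain}
Fix $0<\Delta<\Delta_q$ and let $d=\lceil\Delta n\rceil$. Then
\[
M(n,d)\le U_{\mathrm{tr}}(n,d)\le q^{-n\gamma(\Delta)+o(n)}\,U_\SC(n,d).
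\]
\end{theorem}
\begin{proof}
Fix $\tau\in(0,\tau_\Delta)$. Take a feasible point of the truncated LP with value
$M$, and let $\omega$ be given by Lemma~\ref{lem:growth}. Let $\omega'$ be the odd
one of $\omega-1$ and $\omega$. Let $f$ be a Delsarte polynomial with one sign
change, at $e\le d$. By orthogonality and Lemma~\ref{lem:kraw},
\[
f_{\omega'}-k_{\omega'}(e)f_0=\sum_jw_jf(j)\bigl(k_{\omega'}(j)-k_{\omega'}(e)\bigr)\ge0,
\]
since the two variable factors in each term have the same sign. Hence
$f_{\omega'}\ge k_{\omega'}(d)f_0$.

Put $\tilde f(j)=(n+K_1(j))f(j)=q(n-j)f(j)$. By~\eqref{eq:rec}, its Krawtchouk
coefficients are nonnegative and $\tilde f_\omega\ge f_\omega+f_{\omega-1}$. Also
$\tilde f(j)\le0$ for $j\ge d$. Therefore
\[
qnf(0)\ge\sum_jA_j\tilde f(j)=M\sum_lB_l\tilde f_l\ge MB_\omega k_{\omega'}(d)f_0
\ge Mf_0\,e^{n(\beta(\tau)+I_\Delta(\tau))-o(n)},
\]
where $o(n)$ does not depend on $f$ or on the feasible point.

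By continuity, it suffices to find $\tau\in(0,\tau_\Delta]$ with
$\beta(\tau)+I_\Delta(\tau)\ge\gamma(\Delta)\ln q$. Write $\theta=p^{-1}(\tau)$ and
$y=y(\tau)$. By~\eqref{eq:beta} and~\eqref{eq:I},
\[
\beta(\tau)+I_\Delta(\tau)=\Bigl(\frac1N\ln W(\theta)+E(\theta)\Bigr)
+\int_\theta^y\bigl(\tau-\psi(v)\bigr)\frac{dv}v .
\]
The first term is at least $\gamma(\Delta)\ln q$. For small $\tau$ we have
$\theta<y$. If $\theta=y$ for some $\tau\le\tau_\Delta$, the integral vanishes
there. Otherwise $\theta<y$ at $\tau=\tau_\Delta$, where the integrand is
nonnegative.
\end{proof}

\subsection{The binary case and the rate bound}
For $q=2$ the sign condition costs nothing. Let $\sigma_0,\sigma_1$ be density
matrices, let $\bar\sigma=(\sigma_0+\sigma_1)/2$, and let $S$ denote von Neumann
entropy in bits. Put
\[
\mathcal I\triangleq S(\bar\sigma)-\tfrac12\bigl(S(\sigma_0)+S(\sigma_1)\bigr),\qquad
p_{\mathrm e}\triangleq\tfrac12\Tr\bigl(\sigma_0\bar\sigma^{-1/2}\sigma_1\bar\sigma^{-1/2}\bigr).
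\]
These are the quantities in the pretty good criterion of~\cite{AG}. We use the
following result of Salmon~\cite[Theorem~1.1 and Remark~1.2]{Sal}: for $q=2$ and
$0<\Delta<1/2$, the exponent $R_\Del(\Delta)$ is a limit, it equals an explicit
function $\mathcal J(\Delta)$, and it is the infimum of $\mathcal I$ over
finite-dimensional pairs that are exchanged by a unitary and have
$p_{\mathrm e}<\Delta$.

Salmon also shows that such pairs yield Delsarte
polynomials~\cite[Theorem~2.20]{Sal2}. Since we need the sign pattern, we give a
direct construction, modeled on the moving projections of~\cite{OAI}.

\begin{lemma}\label{lem:channel}
If $q=2$, then $R_\SC(\Delta)=\mathcal J(\Delta)$ for $0<\Delta<1/2$.
\end{lemma}
\begin{proof}
It suffices to show that $R_\SC(\Delta)\le\mathcal I$ whenever
$p_{\mathrm e}<\Delta$. Restrict to the support of $\bar\sigma$, and replace the
pair by $\frac12(\sigma_0\oplus\sigma_1)$ and $\frac12(\sigma_1\oplus\sigma_0)$.
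This changes neither $\mathcal I$ nor $p_{\mathrm e}$. Now $\bar\sigma$ is
invertible, of order $\ell$ say, and $\sigma_1=Z\sigma_0Z$ for a unitary
involution $Z$. Put
\[
H=\tfrac12\bar\sigma^{-1/2}(\sigma_0-\sigma_1)\bar\sigma^{-1/2},\qquad
V=\bar\sigma^{-1/4}H\bar\sigma^{1/4},\qquad G=VV^*.
\]
Then $Z$ anticommutes with $H$ and $V$ and commutes with $\bar\sigma$ and $G$.
Moreover,
\[
\Tr(\sigma_0H)=\Tr(\bar\sigma G)=\lambda_0,\qquad
\lambda_0\triangleq1-2p_{\mathrm e}>1-2\Delta .
\]
On the $n$-th tensor power let $\Sigma=\bar\sigma^{\otimes n}$,
$\bar H=\frac1n\sum_iH_i$, $\bar G=\frac1n\sum_iG_i$, and $Z^x=\prod_iZ_i^{x_i}$,
where the index $i$ names the factor acted on. Fix a small $\varepsilon>0$.

\emph{Step 1: two projections.}
Write $\bar G-\lambda_0=\sum_\zeta G_\zeta$ with
$\Sigma G_\zeta\Sigma^{-1}=\zeta G_\zeta$, where $\zeta$ runs over the at most
$\ell^2$ ratios of eigenvalues of $\bar\sigma$. The operator
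$\Omega=\sum_\zeta G_\zeta^*G_\zeta$ commutes with $\Sigma$, with each $Z^x$, and
with permutations of the factors. Also
$\Tr(\Sigma\Omega)=\Tr\Sigma(\bar G-\lambda_0)^2=O(1/n)$. Let $Q$ be the joint
spectral projection on which $\Omega\le\varepsilon^2$ and $\Sigma$ lies between
$2^{-n(S(\bar\sigma)\pm\varepsilon)}$. Then
\[
\Tr(\Sigma Q)\to1,\qquad\rank Q\le2^{n(S(\bar\sigma)+\varepsilon)},\qquad
Q\bar GQ\le(\lambda_0+\ell^2\varepsilon)Q .
\]
Since $\Sigma$ is the average of the $Z^x\sigma_0^{\otimes n}Z^x$, we also have
$\Tr(\sigma_0^{\otimes n}Q)\to1$. Together with
$\Tr\sigma_0^{\otimes n}(\bar H-\lambda_0)^2\to0$, this gives
$\Tr\sigma_0^{\otimes n}(Q\bar HQ-\lambda_0)^2\to0$. So the spectral projection of
$Q\bar HQ$ for $[\lambda_0-\varepsilon,\infty)$ has probability tending to $1$
under $\sigma_0^{\otimes n}$. By the typical subspace
theorem~\cite[Theorem~12.5]{NC}, its rank is at least
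$2^{n(S(\sigma_0)-\varepsilon/2)}$ for large $n$.

The permutation-invariant operators form an algebra of dimension at most
$(n+1)^{\ell^2}$, so $Q\bar HQ$ has at most that many distinct eigenvalues. Hence
one eigenprojection $P\le Q$, with eigenvalue
$\lambda\ge\lambda_0-\varepsilon>0$, has rank at least
$2^{n(S(\sigma_0)-\varepsilon)}$.

\emph{Step 2: the polynomial.}
Put $X=\Sigma^{-1/4}P\Sigma^{-1/4}$ and
$X_v=2^{-n}\sum_x(-1)^{v\cdot x}Z^xXZ^x$. With the Hilbert--Schmidt norm,
\[
g(x)\triangleq\Tr(XZ^xXZ^x)=\sum_v(-1)^{v\cdot x}\|X_v\|^2 .
\]
This function depends only on $\wt(x)$, and it is nonnegative because $X$ is
positive semidefinite. From $Q\bar HP=\lambda P$ we get
$\lambda X=\frac1nQ\sum_iV_iX$, and so $\lambda X_v=\frac1nQ\sum_iV_iX_{v+e_i}$.
Take the inner product with $X_v=QX_v$ and apply Cauchy--Schwarz:
\[
\lambda^2\|X_v\|^4\le\Tr(X_v^*\bar GX_v)\cdot\frac1n\sum_i\|X_{v+e_i}\|^2 .
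\]
For small $\varepsilon$ there is therefore an $\eta>0$, independent of $n$, with
\[
\frac1n\sum_i\|X_{v+e_i}\|^2\ge(1-2\Delta+\eta)\|X_v\|^2 .
\]
The left side is the Fourier coefficient of $(1-2\wt(x)/n)g(x)$ at $v$. Hence
$f=2(\Delta-\wt(x)/n)g$ has Fourier coefficients at least $\eta\|X_v\|^2$. It is a
Delsarte polynomial with one sign change, at $\lceil\Delta n\rceil$.

We have $f(0)\le\Tr X^2$ and $f_0\ge\eta\|X_0\|^2\ge\eta(\Tr X)^2/\rank Q$. The
nonzero eigenvalues of $X$ differ by a factor of at most $2^{\varepsilon n}$, so
$\Tr X^2\le2^{\varepsilon n}(\Tr X)^2/\rank P$. Thus
$f(0)/f_0\le\eta^{-1}2^{n(\mathcal I+3\varepsilon)}$. Let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:rate}
For all $q,r,\delta$ and all $0<\Delta<\Delta_q$,
\begin{equation}\label{eq:rate}
R(\Delta)\le R_*(\Delta)\triangleq\inf_{\Delta\le\Delta'<\Delta_q}
\Bigl\{\rho-\frac\Delta{\Delta'}\bigl(\rho-R_\SC(\Delta')+\gamma(\Delta')\bigr)\Bigr\}
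\le R_\SC(\Delta)-\gamma(\Delta).
\end{equation}
For $q=2$ this holds with $\mathcal J$ in place of $R_\SC$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:short} with $n'=\lfloor\Delta n/\Delta'\rfloor$, and then
Theorem~\ref{thm:gain} at length $n'$ and relative distance $\Delta'$. The last
inequality is the choice $\Delta'=\Delta$. For $q=2$ use Lemma~\ref{lem:channel}.
\end{proof}

\begin{remark}
Compare~\eqref{eq:rate} with~\eqref{eq:gv}. When a local MDS code exists, the gap
between the upper and lower bounds for LRCs is at most $R_\SC-(1-H_q)$. For $q=2$
and $\delta=2$ this is the gap between the Delsarte and GV bounds for codes
without locality.
\end{remark}

\begin{example}
Let $q=r=\delta=2$ and $\Delta=0.35$. Then
$\mathcal J(\Delta)\approx0.1575$~\cite[Table~1]{Sal}. The minimum
in~\eqref{eq:gamma} is attained near $\theta=0.2446$ and gives
$\gamma\approx0.0094$. The rate bound drops to about $0.1481$.
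\end{example}

\section{Reduction to binary codes}\label{sec:binary}
For small $d/n$ we use a packing argument. As in~\cite{WZL,Roth}, we shorten away
the overlaps between recovery sets. We do so around a sparse family of sets only,
which keeps the full saving from Lemma~\ref{lem:short} on the other coordinates.
A fixed pair of words in each local code then takes the place of linearity.

\begin{theorem}\label{thm:binary}
For all $n$ and $d$,
\[
M(n,d)\le2\,q^{\rho n}\,\frac{A_2(\nu,\lceil d/\delta\rceil)}{2^\nu},
\qquad\nu\triangleq\Bigl\lfloor\frac n{4N^2q^N}\Bigr\rfloor .
\]
\end{theorem}
\begin{proof}
Let $C$ be an LRC of distance at least $d$, and let $\mathcal T$ be a minimal
cover of $[n]$ by recovery sets. Then $|\mathcal T|\ge n/N$, and each
$T\in\mathcal T$ has a nonempty set $P_T$ of coordinates that lie in no other
member. For each coordinate of $T\setminus P_T$, fix another member containing
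it. Call these at most $N-1$ members the \emph{guards} of $T$.

Mark the members independently with probability $1/(2N)$, and keep those marked
members that have no marked guard. Each member is kept with probability at least
$1/(4N)$. So there is a family $\mathcal K\subseteq\mathcal T$ with
$|\mathcal K|\ge n/(4N^2)$ that contains no guard of any of its members. Let $J$
be the union of the members outside $\mathcal K$. Then $[n]\setminus J$ is the
disjoint union of the $P_T$ with $T\in\mathcal K$. By Lemma~\ref{lem:short}, it
suffices to show that each fiber $C'$ of $\pi_J$ satisfies
\begin{equation}\label{eq:fiber}
|C'|\le2\,q^{\rho(n-|J|)}\,2^{-\nu}A_2(\nu,d'),\qquad d'\triangleq\lceil d/\delta\rceil .
\end{equation}

For $T\in\mathcal K$ let $L_T=\pi_{P_T}(C')$. Since $T\setminus P_T\subseteq J$,
this code has distance at least $\delta$, so $|L_T|\le q^{\rho|P_T|}$. We partition
$L_T$ into cells. If two of its words are at distance exactly $\delta$, one such
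pair is a cell and all other cells are singletons. Otherwise all cells are
singletons. In both cases
\begin{equation}\label{eq:cells}
\#\{\text{cells of }L_T\}\le(1-q^{-N})\,q^{\rho|P_T|}.
\end{equation}
In the first case this follows from $|L_T|-1\le(1-q^{-N})|L_T|$. In the second,
deleting one coordinate leaves a code of the same size and distance at least
$\delta$. Then $|L_T|\le q^{\rho(|P_T|-1)}$, and
$q^{-\rho}\le2^{-1/\delta}\le1-\frac1{2\delta}\le1-q^{-N}$.

The products of cells partition $\prod_TL_T$ into boxes. A box with $h$ pairs
among its factors is a copy of $\{0,1\}^h$ with all distances multiplied by
$\delta$. The number of words of $C'$ in it is therefore at most
\[
A_2(h,d')\le2^{\max(h-\nu,0)}A_2(\nu,d')\le(1+2^{h-\nu})A_2(\nu,d').
\]
The sum of $2^h$ over all boxes is $\prod_T|L_T|\le q^{\rho(n-|J|)}$.
By~\eqref{eq:cells}, the number of boxes is at most
$(1-q^{-N})^{|\mathcal K|}q^{\rho(n-|J|)}\le2^{-\nu}q^{\rho(n-|J|)}$. Summing over
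the boxes gives~\eqref{eq:fiber}.
\end{proof}

\begin{corollary}\label{cor:small}
For fixed $d$ we have
$M(n,d)=O_d\bigl(q^{\rho n}n^{-\lfloor(d-1)/(2\delta)\rfloor}\bigr)$. As
$\Delta\to0$,
\[
\rho-\frac\Delta\delta\log_q\frac1\Delta-O(\Delta)\le R(\Delta)\le
\rho-\frac\Delta{2\delta}\log_q\frac1\Delta+O(\Delta).
\]
\end{corollary}
\begin{proof}
Let $e=\lfloor(d-1)/(2\delta)\rfloor\le\nu$. Theorem~\ref{thm:binary} and the
Hamming bound give $M(n,d)\le2q^{\rho n}/\binom\nu e$, which yields both upper
bounds. For the lower bound, take a code $L$ of length $t\le N$, distance at least
$\delta$, and size $q^{\rho t}$. Every subcode of $L^m$ is an LRC. A word of $L^m$
is within distance $d$ of at most $\sum_{l\le d/\delta}\binom ml|L|^l$ words of
$L^m$, so the greedy construction gives the claim.
\end{proof}

\section{Comparison with Prior Bounds}\label{sec:comparison}
Let $U_{\mathrm{conv}}$ be the optimum of the convex-hull LP of~\cite{LWX} for
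general codes, and let $U_{\mathrm{3blk}}$ be that of the three-block
LP~\cite{KX}. It is shown in~\cite{KX} that
$U_{\mathrm{3blk}}\le U_{\mathrm{conv}}\le U_\Del$.

\begin{proposition}\label{prop:conv}
We have $U_{\mathrm{conv}}(n,d)\ge e^{-O(\sqrt n)}\,U_\Del(n,d)$. Thus the
convex-hull LP has exponent $R_\Del$.
\end{proposition}
\begin{proof}
Besides Delsarte's constraints, the convex-hull LP asks for $u_\omega\ge0$ with
\[
B_1=nu_1,\qquad B_\omega\ge\frac n\omega u_\omega\ \ (2\le\omega\le N),\qquad
\sum_\omega u_\omega\ge\Delta_qq^{\delta-1},
\]
and for a convex-hull condition. That condition holds if
\begin{equation}\label{eq:mom}
\sum_\omega\binom{\omega-1}mu_\omega=\binom{\delta-1}m\Delta_q^m\sum_\omega u_\omega,
\qquad1\le m\le\delta-2 .
\end{equation}
Let $u'_\omega$ and $u''_\omega$ count the words of weight $\omega$ with nonzero
first coordinate in the sum-zero code of length $\delta$ and in $\F_q^\delta$,
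respectively. Both satisfy~\eqref{eq:mom}, since in both codes any $\delta-1$
coordinates are uniformly distributed. Take $u=u'+\frac{B_1}{n(q-1)}u''$. Because
$0\le B_1\le n(q-1)$, all constraints hold as soon as $B_\omega\ge q^\delta n$ for
$2\le\omega\le\delta$.

Let $(A_j)$ be optimal for Delsarte's LP. Put $\epsilon=c/\sqrt n$ and
$A'_j=(1-\epsilon/\Delta_q)^jA_j$. The function
$\Phi(v)=\sum_jA_jk_{\wt(v)}(j)\ge0$ is then replaced by $\Phi'=\Phi*\mu$, where
$\mu$ is $q$-ary symmetric noise with error probability $\epsilon$. Since
$\mu(v+x)\ge(\epsilon/(q-1))^{\wt(v)}\mu(x)$, we have
$\Phi'(v)\ge(\epsilon/(q-1))^{\wt(v)}\Phi'(0)$. Hence
$B'_\omega\ge\binom n\omega\epsilon^\omega\ge q^\delta n$ for
$2\le\omega\le\delta$, once $c$ and then $n$ are large. The objective value is
$\Phi'(0)\ge(1-\epsilon)^n\Phi(0)$.
\end{proof}

Our feasible point for the three-block LP adapts an idea of
Samorodnitsky~\cite{Sam}: remove the small distances from a known distribution,
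and compensate with extra mass near $d$.

\begin{proposition}\label{prop:3blk}
Let $t\le N$ attain the maximum defining $\rho$. There are constants $c,\Gamma>0$
such that, whenever $t\mid n$ and $\delta\le d\le cn$,
\[
U_{\mathrm{3blk}}(n,d)\ge\Gamma^{-d}n^{-N}q^{\rho n}.
\]
\end{proposition}
\begin{proof}
Split $[n]$ into $m=n/t$ blocks of size $t$, and let $T$ be the first block. Let
$\mathcal G$ be the group of permutations that preserve this partition. Consider a
$\mathcal G$-invariant function $a\ge0$ on subsets of $[n]$ with $a(\emptyset)=1$.
Suppose that $a(S)=0$ if $0<|S|<d$ or $0<|S\cap T|<\delta$, and that
\begin{equation}\label{eq:test}
\langle a\rangle\triangleq\sum_Sa(S)\Bigl(\frac{-1}{q-1}\Bigr)^{|S\cap U|}Q_{|S\setminus T|}\ge0
\end{equation}
for all $U\subseteq T$ and $0\le\omega\le n-t$. Here $Q_j$ denotes $k_\omega(j)$
for length $n-t$.

Such an $a$ gives a feasible point of the three-block LP with value
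$\sum_Sa(S)$. Indeed, fix $i\in T$ and record the mass of $a$ according to the
sizes of $S$ in $T\setminus\{i\}$, in $\{i\}$, and outside $T$. The centered
identities of~\cite{KX} hold because $\mathcal G$ is transitive. The
product-Krawtchouk constraints are nonnegative combinations of~\eqref{eq:test}.
For the collision inequality, fix $T'\subseteq T$ of size $t-\delta+1$, and
sum~\eqref{eq:test} with $\omega=0$ over $U\subseteq T'$ with weights
$(q-1)^{|U|}$. This shows that the sets missing $T'$, which must miss $T$, carry at
least a fraction $q^{-(t-\delta+1)}$ of the mass.

Let $L$ have length $t$, distance at least $\delta$, and size $q^{\rho t}$. Let
$a_0(S)$ be the $\mathcal G$-average of the number of ordered pairs in $L^m$ whose
difference has support $S$, divided by $|L|^m$. Being an average over codes, $a_0$
satisfies~\eqref{eq:test}. Write $a_0=a_<+a_\ge$ according as $|S|<d$ or
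$|S|\ge d$. Put
\[
e=2\lceil d/(2\delta)\rceil,\qquad d_1=e\delta\in[d,3d],\qquad
\varepsilon=(2^{\delta+4}e/m)^{1/\delta}.
\]
For small $c$ we have $\varepsilon\le1/2$, and
$d_1/(n-t)\le2e/m\le\varepsilon^2/32$. Moreover,
\[
\sum_Sa_0(S)(2\varepsilon)^{|S|}\le\bigl(1+q^N(2\varepsilon)^\delta\bigr)^m\le
\Theta\triangleq\exp(2^{2\delta+4}q^Ne).
\]
Let $a_1$ be the uniform probability distribution on the sets that meet exactly
$e$ blocks, each in $\delta$ points. We take
\[
a=\mathbf 1_{\{\emptyset\}}+\mu\,(a_\ge+\Lambda a_1),\qquad
\Lambda=2\Theta(2/\varepsilon)^{d_1+t},
\]
with $\mu>0$ to be chosen. Then
$\langle a\rangle\ge1+\mu(\Lambda\langle a_1\rangle-\langle a_<\rangle)$.

Put $u=Q_1$. By symmetry and~\eqref{eq:rec}, for $j\le d_1$ and
$s=j/(n-t)\le\varepsilon^2/32$,
\[
(1-s)Q_{j+1}=\Bigl(u-\frac{q-2}{q-1}s\Bigr)Q_j-\frac s{q-1}Q_{j-1}.
\]

Suppose first that $|u|\ge\varepsilon$. By induction,
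$Q_{j+1}/(uQ_j)\in[1/2,2]$. As $d_1$ is even, $Q_{d_1}>0$, and
$|Q_j|\le(2/\varepsilon)^{d_1-j}Q_{d_1}$ for $j\le d_1$. Using
$|S\setminus T|\ge|S|-t$, we obtain
\[
\langle a_<\rangle\le(2/\varepsilon)^{d_1+t}\Theta Q_{d_1},\qquad
\langle a_1\rangle\ge\Bigl(1-\frac em-\frac em(2/\varepsilon)^\delta\Bigr)Q_{d_1}
\ge\frac12Q_{d_1}.
\]
So $\langle a\rangle\ge1$ in this case.

Suppose next that $|u|<\varepsilon$. By induction, $|Q_j|\le(2\varepsilon)^j$.
Hence
\[
\langle a_<\rangle-\Lambda\langle a_1\rangle\le
(2\varepsilon)^{-t}\Theta+\Lambda(2\varepsilon)^{d_1-\delta}
\le\Gamma_0^d\,\varepsilon^{-t-\delta}\le\Gamma_0^d\,n^N
\]
for a constant $\Gamma_0$, since $\varepsilon^{-\delta}\le n$ and
$t+\delta\le N\delta$.

Thus $\mu=\Gamma_0^{-d}n^{-N}$ ensures~\eqref{eq:test} in both cases. The mass of
$a_0$ is $q^{\rho n}$. The mass of $a_<$ is at most the volume of a Hamming ball
of radius $d$, which is at most $q^{\rho n}/2$ for small $c$. So the value of $a$
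is at least $\mu q^{\rho n}/2$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:moment} looks at one recovery set at a time, and it
can be carried out in the variables of~\cite{KX}. We therefore do not claim that
the truncated LP is stronger than the three-block LP. The new content of
Section~\ref{sec:lp} is the explicit exponent. It is Theorem~\ref{thm:binary} that
goes beyond the three-block LP.
\end{remark}

Let $R_{\mathrm{SH}}(\Delta)$ be the infimum in~\eqref{eq:rate} with $\gamma$
deleted. This is the asymptotic shortening bound. It uses $\rho$, which is at
least as good as the value $r/N$ in~\cite{CM,LWX}. For $q=2$ it uses the exact
Delsarte exponent.

\begin{proposition}\label{prop:sh}
We have $R_*(\Delta)<R_{\mathrm{SH}}(\Delta)$ for every $0<\Delta<\Delta_q$.
Moreover, $R_{\mathrm{SH}}(\Delta)\ge\rho-O(\Delta)$, even if $R_\SC$ is replaced by
the optimal rate of codes without locality.
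\end{proposition}
\begin{proof}
Computing $R_{\mathrm{SH}}$ amounts to maximizing
$(\rho-R_\SC(\Delta'))/\Delta'$. The upper limit of this quotient at $\Delta_q$ is
at most $\rho/\Delta_q$. By~\eqref{eq:mrrw},
$R_\SC(\Delta')=o(\Delta_q-\Delta')$, so the quotient exceeds $\rho/\Delta_q$
somewhere in $[\Delta,\Delta_q)$. The supremum may therefore be taken over a
compact subinterval, on which $\gamma$ has a positive minimum.

For the second claim, choose $\Delta_0>0$ with $1-H_q(\Delta_0)\ge\rho$. By the
classical GV bound, the quotient is nonpositive for $\Delta'\le\Delta_0$.
Elsewhere it is at most $\rho/\Delta_0$.
\end{proof}

Combining the three propositions with Theorem~\ref{thm:rate} and
Corollary~\ref{cor:small} gives the following.

\begin{corollary}
Let $d=\lceil\Delta n\rceil$ and $n\to\infty$.
\begin{enumerate}
\item For $q=2$, all $r,\delta$, and every $0<\Delta<1/2$, the bound of
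Theorem~\ref{thm:rate} is exponentially smaller than the convex-hull LP and than
the shortening bound with Delsarte estimates.
\item For all $q,r,\delta$ and every sufficiently small $\Delta>0$, the bound of
Theorem~\ref{thm:binary} is exponentially smaller than the convex-hull LP, the
three-block LP (along multiples of $t$), and the shortening bound with exact
values of $A_q$.
\end{enumerate}
\end{corollary}

\section{Conclusion}\label{sec:conclusion}
We gave two bounds for LRCs with arbitrary recovery sets and no linear structure.
The first subtracts an explicit cost of locality from the classical LP exponent
at every relative distance. The second determines the order of the rate loss at
small relative distance, which the earlier LPs cannot detect.

Three questions are left open. First, we proved $R\le R_\Del-\gamma$ only for
$q=2$. For larger alphabets it would follow from $R_\SC=R_\Del$, which we have not
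established. Second, when no local MDS code exists, Lemma~\ref{lem:local} is not
expected to be tight, and a better local constant would enlarge $\gamma$. Third,
the constants in Corollary~\ref{cor:small} differ by a factor of two. For $r=1$
the class contains the $\delta$-fold repetition of every code, so a better
constant in the upper bound for all $r$ would improve the leading term of the
Hamming bound for ordinary codes.

\end{document}
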